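\documentclass[11pt,reqno]{article}

\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{font=\upshape}
\usepackage[margin=1.2in]{geometry}
\usepackage{bookmark}

\newcommand*{\EE}{\mathbb{E}}
\renewcommand*{\Pr}{\mathbb{P}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\Zfixed}{Z^{\mathrm{fix}}}
\newcommand*{\csproblem}[1]{\textup{\textsc{#1}}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}

\begin{document}
\title{A short proof of the computational threshold\\ for the fixed-magnetization Ising model}
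\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlson, Davies, Kolla, and Perkins located the computational threshold of the ferromagnetic Ising model at fixed magnetization $\eta$ on graphs of maximum degree $\Delta$. With $\beta_c$ the critical inverse temperature and $\eta_c$ the spontaneous magnetization of the $\Delta$-regular tree, their result is:
\begin{enumerate}
\item If $\beta<\beta_c$, or if $\beta>\beta_c$ and $|\eta|>\eta_c$, then approximate counting and sampling take polynomial time.
\item If $\beta>\beta_c$ and $|\eta|<\eta_c$, then an FPRAS would imply NP=RP.
\end{enumerate}
We give a short proof of both statements. It needs no zero-free regions, central limit theorems, second moment method, or small subgraph conditioning. One expansion with non-negative terms brings the tree into both halves of the argument. The algorithms then follow from a variance bound, and hardness from a first moment bound. The proof also improves the inapproximability factor on $N$-vertex graphs from $e^{N^\zeta}$ for some $\zeta>0$ to $e^{N^\zeta}$ for every $\zeta<1$.
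\end{abstract}

\section{Introduction}

The partition function of the ferromagnetic Ising model can be approximated efficiently on every graph~\cite{JS93}. Its individual coefficients, which collect the configurations with a prescribed number of $+$ spins, behave differently. Carlson, Davies, Kolla, and Perkins~\cite{CDKP} showed that on bounded-degree graphs these coefficients pass from easy to hard exactly at the spontaneous magnetization of the infinite regular tree.

Their proof obtains sharp asymptotics on each side of the threshold, and uses substantial machinery to do so. The point of this paper is that crude estimates are enough, and that these can be proved directly. We begin with the definitions needed to state the theorem.

\subsection{The model on graphs and on the tree}

Fix $\Delta\ge3$ and an inverse temperature $\beta\ge0$, and put $t=\tanh(\beta/2)\in[0,1)$. Let $\cG_\Delta$ be the class of simple graphs with all degrees at most $\Delta$. For a graph $G$ and $\sigma\in\Sigma_G=\{\pm1\}^{V(G)}$, define the weight and the \emph{magnetization}
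\[
w_G(\sigma)=\prod_{uv\in E(G)}(1+t\sigma_u\sigma_v),\qquad M(\sigma)=\sum_{v\in V(G)}\sigma_v .
\]
The usual weight $e^{\frac\beta2\sum_{uv}\sigma_u\sigma_v}$ is $w_G(\sigma)\cosh(\beta/2)^{|E(G)|}$, and this explicit factor has no effect on any problem below. The Ising model with external field $h$ (that is, activity $\lambda=e^h$) is
\[
\mu_{G,h}(\sigma)=\frac{w_G(\sigma)e^{hM(\sigma)}}{Z_G(h)},\qquad Z_G(h)=\sum_{\sigma\in\Sigma_G}w_G(\sigma)e^{hM(\sigma)} .
\]
Expectations under $\mu_{G,h}$ are written $\langle\cdot\rangle_{G,h}$, and $h$ is omitted when it is zero. Conditioning on $M=k$ gives the \emph{fixed-magnetization} model $\nu_{G,k}$. It does not depend on $h$, and its partition function is
\[
\Zfixed_G(k)=\sum_{\sigma:\,M(\sigma)=k}w_G(\sigma).
\]

On the infinite $\Delta$-regular tree the critical inverse temperature is $\beta_c=\log\frac{\Delta}{\Delta-2}$, which corresponds to $(\Delta-1)t=1$. For $h\ge0$ let $L_h\ge0$ be the largest solution of
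\begin{equation}\label{eqTree}
L=h+(\Delta-1)g(L),\qquad\text{where } g(L)=\artanh(t\tanh L).
\end{equation}
The mean spin in the $+$ measure on the tree is
\[
\eta^+(h)=\tanh\big(L_h+g(L_h)\big)
\]
(see~\cite{Bax82}), and for our purposes this formula can serve as the definition. The spontaneous magnetization is $\eta_c=\eta^+(0)$.

\subsection{The computational problems}

For a fixed $\eta\in[-1,1]$, the problem \csproblem{Fixed-Ising}$(G,\beta,\eta)$ takes an $n$-vertex graph $G$ and concerns the magnetization $k=2\lfloor(1+\eta)n/2\rfloor-n$. An \emph{FPRAS} estimates $\Zfixed_G(k)$ within a factor $1\pm\eps$, with probability at least $2/3$, in time polynomial in $n$ and $1/\eps$. An \emph{efficient sampling scheme} samples from $\nu_{G,k}$ within total variation distance $\eps$ in time polynomial in $n$ and $\log(1/\eps)$. The same terms apply to $Z_G(h)$ and $\mu_{G,h}$. As in~\cite{CDKP}, the constants $\beta$ and $\eta$ are taken to be available to any required precision.

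Reversing all spins exchanges $k$ and $-k$. We therefore replace $k$ by $|k|$ throughout, so that
\begin{equation}\label{eqk}
k\ge0,\qquad k\equiv n \pmod 2,\qquad k=|\eta|n+O(1).
\end{equation}

\subsection{Results}

We reprove the three theorems of~\cite{CDKP}. The first covers high temperatures.

\begin{theorem}\label{thmSub}
If $\beta<\beta_c$, then for every $\eta\in[-1,1]$ the problem \csproblem{Fixed-Ising}$(G,\beta,\eta)$ has an FPRAS and an efficient sampling scheme on $\cG_\Delta$.
\end{theorem}

The second, the main theorem, gives the threshold at low temperatures.

\begin{theorem}\label{thmSuper}
Suppose that $\beta>\beta_c$.
\begin{enumerate}[(a)]
\item\label{itmAlg} If $|\eta|>\eta_c$, then \csproblem{Fixed-Ising}$(G,\beta,\eta)$ has an FPRAS and an efficient sampling scheme on $\cG_\Delta$.
\item\label{itmHard} If $|\eta|<\eta_c$ and $\zeta\in(0,1)$, then unless \textup{NP=RP} no randomized polynomial-time algorithm approximates \csproblem{Fixed-Ising}$(G,\beta,\eta)$ within a factor $e^{N^\zeta}$ on $N$-vertex graphs in $\cG_\Delta$. In particular, there is no FPRAS unless \textup{NP=RP}.
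\end{enumerate}
\end{theorem}

In~\cite{CDKP}, part~\ref{itmHard} is obtained for one sufficiently small $\zeta$. The third theorem says that the tree has the largest magnetization. It is stated in~\cite{CDKP} for the average over vertices, and our proof gives it at each vertex.

\begin{theorem}\label{thmExtremal}
If $G\in\cG_\Delta$, $u\in V(G)$ and $h\ge0$, then $\langle\sigma_u\rangle_{G,h}\le\eta^+(h)$.
\end{theorem}

\subsection{Overview of the proof}

We expand each edge weight around the solution of~\eqref{eqTree} and check that all resulting terms are non-negative. This proves Theorem~\ref{thmExtremal}, which drives the algorithms. It also bounds $Z_G$ from below for \emph{every} $G\in\cG_\Delta$, which drives the reduction.

\subsubsection{Algorithms}

As in~\cite{CDKP}, we sample from $\mu_{G,h}$ until $M=k$. There the success probability comes from a local central limit theorem, derived by Fourier analysis from zero-freeness~\cite{LY52,PR20} and a theorem of Michelen and Sahasrabudhe~\cite{MS19}. We need only $\var(M)=O(n)$. After suitable spins are revealed, what remains of $M$ is a single binomial variable, and by Chebyshev's inequality its mean is usually close to the target. The variance bound follows in one line from Theorem~\ref{thmExtremal} and the classical concavity of the magnetization. Choosing $h$ at random then removes the need for binary search and for simulated annealing.

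\subsubsection{Hardness}

We keep the plan of~\cite{CDKP}. Each vertex of a cut instance becomes a gadget with two phases, and the magnetization constraint dictates how many gadgets take each phase. The gadget in~\cite{CDKP} is Sly's~\cite{Sly10,GSVY16}, a random bipartite graph with trees attached. Its analysis rests on the second moment method and small subgraph conditioning, and a second local central limit theorem is proved on top of this.

Our gadget is just a random graph with prescribed degrees. Since its partition function has a deterministic lower bound, a first moment calculation bounds its Gibbs probabilities from above. We never prove matching lower bounds for the law of its terminals. Instead we join gadgets by long paths. The interaction $W$ between gadgets is then so weak that upper bounds on the means of $W$ and of $1/W$ determine the mean of $W$, by Cauchy--Schwarz.

\subsection{Related work}

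Besides the plan of the reduction, we take from~\cite{CDKP} the use of isolated vertices to adjust and smooth the magnetization. Random gadgets go back to Dyer, Frieze, and Jerrum~\cite{DFJ02}. Davies and Perkins~\cite{DP23} combined rejection sampling with an extremal bound to treat independent sets of a given size. Revealing the spins outside an independent set is a device from the local limit theorems of Dobrushin and Tirozzi~\cite{DT77}, also used in~\cite{CDKP}, and stretching an edge into a path is standard in counting reductions.

The expansion in Section~\ref{secExtremal} is a form of the loop series of Chertkov and Chernyak~\cite{CC06}. Sudderth, Wainwright, and Willsky~\cite{SWW07} used the signs of its terms to bound ferromagnetic partition functions from below. See also Ruozzi~\cite{Ruo12} for the general Bethe lower bound, and Bencs, Borb\'enyi, and Csikv\'ari~\cite{BBC22} for related expansions on regular graphs. Thus Proposition~\ref{propBethe} below is not new. We observe that the same sign argument proves Theorem~\ref{thmExtremal}, which~\cite{CDKP} derived from correlation inequalities and averaging, following Krinsky~\cite{Kri75}. The first moment is known to give the free energy of the Ising model on random regular graphs~\cite{GM07,DM10}, and Galanis and \v{S}tefankovi\v{c}~\cite{GS26} also pair moment estimates with a deterministic lower bound in their work on sampling.

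Kuchukova, Pappik, Perkins, and Yap~\cite{KPPY24} gave another sampler for $\beta<\beta_c$ by analyzing the Kawasaki dynamics, and Narang, Perkins, Wang, and Wee~\cite{NPWW26} carried the approach of~\cite{CDKP} over to balanced independent sets. Both papers use zero-freeness and local central limit theorems. We know of no earlier proof of Theorem~\ref{thmSuper} other than the original.

\subsection{Questions}

Our reduction loses a small power of $N$ in the exponent, because it solves a cut problem exactly.

\begin{question}
For $\beta>\beta_c$ and $|\eta|<\eta_c$, is there $c>0$ such that approximation within a factor $e^{cN}$ is \textup{NP}-hard?
\end{question}

Like~\cite{CDKP}, we do not treat the boundary case $|\eta|=\eta_c$.

\subsection{Organization}

Section~\ref{secPrelim} lists every outside result that we use. Section~\ref{secHardness} proves Theorem~\ref{thmSuper}\ref{itmHard}. Section~\ref{secExtremal}, which can be read first, contains the expansion. Section~\ref{secAlgorithms} proves Theorems~\ref{thmSub} and~\ref{thmSuper}\ref{itmAlg}.

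\section{Preliminaries}\label{secPrelim}

All constants, including implicit ones, may depend on $\Delta,\beta,\eta,\zeta$ and on nothing else. We quote four classical results.

\begin{theorem}[Jerrum--Sinclair~\cite{JS93}, Randall--Wilson~\cite{RW99}]\label{thmJS}
There are an FPRAS for $Z_G(h)$ and an efficient sampling scheme for $\mu_{G,h}$, taking as input any graph $G$ and any field $h\ge0$.
\end{theorem}

\begin{theorem}[Griffiths--Hurst--Sherman~\cite{GHS70}]\label{thmGHS}
For every graph $G$, the function $h\mapsto\langle M\rangle_{G,h}$ is concave on $[0,\infty)$.
\end{theorem}

\begin{theorem}[Garey--Johnson--Stockmeyer~\cite{GJS76}]\label{thmBisection}
It is \textup{NP}-hard to compute the minimum bisection of a graph of even order, that is, the least number of edges between two halves of its vertex set.
\end{theorem}

In the \emph{configuration model} with degrees $(d_v)$, each vertex $v$ receives $d_v$ half-edges, and the half-edges are paired uniformly at random. Conditioned on being simple, the result is a uniformly random graph with these degrees.

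\begin{theorem}[Bollob\'as~\cite{Bol80}; see also~\cite{Jan09}]\label{thmSimple}
For all large $n$ and all $d_1,\dots,d_n\in\{1,\dots,\Delta\}$ with even sum, the configuration model is simple with probability $\Omega(1)$.
\end{theorem}

In place of local limit theorems we use the following textbook estimate.

\begin{lemma}\label{lemBinomial}
For integers $s\ge1$ and $0\le i\le s$ we have $\Pr(\Bin(s,i/s)=i)\ge\frac1{s+1}$, and for $p\in(0,1)$,
\[
\frac1{s+1}\exp\Big(-\frac{(i-sp)^2}{sp(1-p)}\Big)\le\Pr(\Bin(s,p)=i)\le\exp\Big(-\frac{2(i-sp)^2}{s}\Big).
\]
\end{lemma}
\begin{proof}
The first claim holds because $i$ is the mode of $\Bin(s,i/s)$. Next, $\Pr(\Bin(s,p)=i)=e^{-sK}\,\Pr(\Bin(s,i/s)=i)$, where $K$ is the relative entropy of a coin of bias $i/s$ with respect to a coin of bias $p$. Pinsker's inequality and $\log x\le x-1$ give $2(i/s-p)^2\le K\le(i/s-p)^2/(p(1-p))$.
\end{proof}

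We also need some facts about~\eqref{eqTree}. Put
\[
m=\tanh L_0,\qquad f(x)=\tanh\big((\Delta-1)\artanh(tx)\big),
\]
so that $f(m)=m$.

\begin{lemma}\label{lemTree}
The following hold.
\begin{enumerate}[(a)]
\item\label{itmCont} $\limsup_{h\downarrow0}\eta^+(h)\le\eta_c$.
\item\label{itmLinear} If $\beta<\beta_c$, then $\eta^+(h)\le 2h/(1-(\Delta-1)t)$ for all $h\ge0$.
\item\label{itmStable} If $\beta>\beta_c$, then $m,\eta_c\in(0,1)$. Moreover $f(x)>x$ on $(0,m)$, $f(x)<x$ on $(m,1]$, and $f'(m)<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $h\downarrow0$ the numbers $L_h$ stay bounded. Every limit point solves~\eqref{eqTree} with $h=0$, and so is at most $L_0$. Since $g$ is non-decreasing, this gives~\ref{itmCont}.

We have $g'(L)=t/(1+(1-t^2)\sinh^2L)\le t$. Hence $L_h\le h+(\Delta-1)tL_h$ and $\eta^+(h)\le2L_h$, which gives~\ref{itmLinear}.

If $\beta>\beta_c$, then $(\Delta-1)g(L)-L$ is strictly concave on $[0,\infty)$, vanishes at $0$ with positive slope, and tends to $-\infty$. So it has a unique positive zero $L_0$, at which its slope is negative. Substituting $x=\tanh L$ gives~\ref{itmStable}.
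\end{proof}

Finally, for $x\in[-1,1]$, a spin $\xi\in\{\pm1\}$ and an integer $d\ge0$, define
\[
a_x(\xi)=\frac{1+tx\xi}{\sqrt{1+tx^2}},\qquad z_d(x)=a_x(1)^d+a_x(-1)^d .
\]
The next bound is proved in Section~\ref{secExtremal}, together with Theorem~\ref{thmExtremal}.

\begin{prop}\label{propBethe}
Every $G\in\cG_\Delta$ satisfies $Z_G\ge\prod_{v\in V(G)}z_{\deg v}(m)$.
\end{prop}

\section{Hardness}\label{secHardness}

In this section $\beta>\beta_c$, $|\eta|<\eta_c$, $\zeta\in(0,1)$, and the external field is zero.

\subsection{The reduction}

Let $H_0$ be a graph of large even order $q_0$, and let $b$ be its minimum bisection. Put $M^*=0$ if $\eta=0$, and $M^*=q_0^2$ otherwise. Let $H$ be the disjoint union of $H_0$ and a clique on $M^*$ vertices. Its order $q=q_0+M^*$ is even. If $\cut(y)$ is the number of edges of $H$ whose ends disagree under $y\in\Sigma_H$, then
\begin{equation}\label{eqCut}
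b=\min\{\cut(y): y\in\Sigma_H,\ M(y)=M^*\}.
\end{equation}
Indeed, such a $y$ has exactly $q_0/2$ minus signs. If they all lie in $H_0$, they bisect it. Otherwise the clique is split, which costs at least $q_0^2-1>b$ edges.

Fix an integer $A\ge18$ with $\zeta(A+1)<A-10$, and choose parameters as follows:
\begin{itemize}
\item $n=q^A$ and $r=n/q^6$;
\item $\ell$ is the least integer with $\theta:=t^\ell\le q^{-3}$, so $\ell=\Theta(\log q)$ and $\theta=\Theta(q^{-3})$;
\item $N=2qn$ if $\eta=0$, and otherwise $N$ is an integer within $1$ of $M^*\eta_cn/|\eta|$.
\end{itemize}
A \emph{gadget} is a uniformly random simple graph on $n$ vertices in which $r$ specified vertices, the \emph{terminals}, have degree $\Delta-1$ and all others have degree $\Delta$. We build a graph $F\in\cG_\Delta$ on $N$ vertices in three steps.
\begin{itemize}
\item Take independent gadgets $G_i$ for $i\in V(H)$, and call their disjoint union $\hat G$.
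\item For each $ij\in E(H)$, add $r/q$ paths with $\ell$ edges and new interior vertices, each joining a terminal of $G_i$ to a terminal of $G_j$. Use no terminal twice, which is possible as $H$ has degrees less than $q$.
\item Add $s$ isolated vertices to bring the order up to $N$.
\end{itemize}
There are at most $qr$ paths, with at most $\ell qr=o(n)$ interior vertices in all; here and below, asymptotics are as $q\to\infty$. When $\eta\ne0$ we have $M^*/q\to1$ and $\eta_c/|\eta|>1$. So in both cases $s$ is positive and $s=\Theta(qn)$. By~\eqref{eqk}, the magnetization prescribed for $F$ satisfies
\begin{equation}\label{eqTarget}
k\equiv N\pmod 2,\qquad k=M^*\eta_cn+O(1).
\end{equation}

The effective coupling between adjacent gadgets will turn out to be
\[
J=\theta m^2r/q=\Theta(n/q^{10}).
\]
The parameters were chosen so that
\begin{equation}\label{eqScales}
\ell^2qr^2/n,\quad \theta^2qr,\quad q,\quad N^\zeta\quad\text{are all } o(J).
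\end{equation}
The first two are $O(\ell^2n/q^{11})$, and the last two are handled by the choice of $A$.

\begin{theorem}\label{thmReduction}
With probability $1-o(1)$ over the gadgets,
\[
\log\frac{\Zfixed_F(k)}{2^{N-qn}Z_{\hat G}}=J\big(|E(H)|-2b+o(1)\big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmSuper}\ref{itmHard}]
By Theorem~\ref{thmSimple}, repeated use of the configuration model produces $F$ in polynomial time with probability $1-o(1)$. Theorem~\ref{thmJS} lets us estimate $Z_{\hat G}$ within a factor $2$. Suppose that we can estimate $\Zfixed_F(k)$ within a factor $e^{N^\zeta}=e^{o(J)}$. Taking medians makes both estimates correct with probability $1-o(1)$. Theorem~\ref{thmReduction} then gives $b+o(1)$, and rounding gives $b$. By Theorem~\ref{thmBisection} we get $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies NP=RP~\cite{Ko82}.
\end{proof}

\subsection{The gadget}

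Let $G$ be a gadget with terminal set $R$. The \emph{phase} $Y(\sigma)\in\{\pm1\}$ of $\sigma\in\Sigma_G$ is the sign of
\[
S(\sigma)=\sum_v\deg(v)\,\sigma_v ,
\]
or the spin of the first vertex if $S(\sigma)=0$. Since $Y(-\sigma)=-Y(\sigma)$, each phase has probability $1/2$ under $\mu_G$, for every outcome of $G$. For $y=\pm1$, let $Q^y$ be the product measure on $\{\pm1\}^R$ in which every spin has mean $ym$. The symbol $\EE$ denotes an average over random graphs.

\begin{lemma}\label{lemGadget}
There are constants $C,c>0$ such that the following hold for all large even $n$ and all even $r$ with $n^{2/3}\le r\le n/2$.
\begin{enumerate}[(a)]
\item\label{itmTerminals} For $y=\pm1$ and $\tau\in\{\pm1\}^R$,
\[ \EE\,\mu_G(Y=y,\ \sigma_R=\tau)\le e^{Cr^2/n}\,Q^y(\tau). \]
\item\label{itmTail} For $u\ge0$,
\[ \EE\,\mu_G\big(|M-Y\eta_cn|\ge u\big)\le e^{(Cr^2-cu^2)/n}. \]
\end{enumerate}
\end{lemma}

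Our parameters meet these conditions because $A\ge18$. The lemma is proved in Section~\ref{secGadget}.

\subsection{Proof of Theorem~\ref{thmReduction}}

Write $\mu$ and $\langle\cdot\rangle$ for the Ising model on $\hat G$. For $\sigma\in\Sigma_{\hat G}$, let $Y(\sigma)\in\Sigma_H$ list the phases of the gadgets. Let
\[
W(\sigma)=\prod_{uv}(1+\theta\sigma_u\sigma_v),
\]
where $uv$ runs over the pairs of endpoints of the paths. Let $B(\sigma)$ be the probability under $\mu_F$ that the total magnetization is $k$, given the spins $\sigma$ on $\hat G$. We sum out the interior of each path using
\[
\sum_{\xi=\pm1}(1+t_1\sigma_u\xi)(1+t_2\xi\sigma_v)=2(1+t_1t_2\sigma_u\sigma_v).
\]
This shows that the extensions of $\sigma$ to $F$ have total weight $2^{N-qn}w_{\hat G}(\sigma)W(\sigma)$, and hence
\[
\frac{\Zfixed_F(k)}{2^{N-qn}Z_{\hat G}}=\langle WB\rangle .
\]
Put $\cE(y)=\sum_{ij\in E(H)}y_iy_j=|E(H)|-2\cut(y)$, and let $y^*$ attain the minimum in~\eqref{eqCut}. We must show that $\langle WB\rangle=e^{J\cE(y^*)+o(J)}$ with probability $1-o(1)$.

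\paragraph{The factor $W$.}
The gadgets are independent and the paths have distinct endpoints. So Lemma~\ref{lemGadget}\ref{itmTerminals} and~\eqref{eqScales} give, for either choice of sign and uniformly in $y\in\Sigma_H$,
\begin{equation}\label{eqW}
\EE\big\langle W^{\pm1}\one_{Y=y}\big\rangle
\le e^{Cqr^2/n}\prod_{ij\in E(H)}\big(1\pm\theta m^2y_iy_j+O(\theta^2)\big)^{r/q}
=e^{\pm J\cE(y)+o(J)} .
\end{equation}

\paragraph{The factor $B$.}
Let $U(\sigma)=|M(\sigma)-\eta_cn\,M(Y(\sigma))|$. By Lemma~\ref{lemGadget}\ref{itmTail} and a union bound over the gadgets,
\begin{equation}\label{eqU}
\EE\,\mu(U\ge qu)\le q\,e^{(Cr^2-cu^2)/n}.
\end{equation}
Given $\sigma$ and any spins on the paths, the total magnetization is $k$ exactly when the isolated vertices have a certain magnetization $j$. By~\eqref{eqTarget},
\[
j\equiv s\pmod2,\qquad j=M^*\eta_cn-M(\sigma)+O(\ell qr).
\]
The isolated spins are independent and uniform. By Lemma~\ref{lemBinomial}, they sum to $j$ with probability at most $e^{-j^2/(2s)}$, and with probability at least $e^{-j^2/s}/(s+1)$ if $|j|\le s$. Since $s=\Theta(qn)$ and $\ell qr=o(n)$, we conclude using~\eqref{eqScales} that
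\begin{align}
B&\le e^{-\Omega(n/q)} &&\text{if } M(Y)\ne M^* \text{ and } U<\eta_cn/2,\label{eqBupper}\\
B&\ge e^{-O(\ell^2qr^2/n)}/(s+1)=e^{-o(J)} &&\text{if } M(Y)=M^* \text{ and } U<\ell qr.\label{eqBlower}
\end{align}

\paragraph{Upper bound.}
Where $M(Y)=M^*$, we use $B\le1$ and~\eqref{eqW}. Elsewhere we use $W\le e^{\theta qr}$, together with~\eqref{eqBupper} and with~\eqref{eqU} for $u=\eta_cn/(2q)$. This gives
\[
\EE\langle WB\rangle\le 2^qe^{J\cE(y^*)+o(J)}+e^{\theta qr-\Omega(n/q^2)} .
\]
Both $\theta qr$ and $|J\cE(y^*)|$ are $O(n/q^8)$, so the second term is smaller than the first. By Markov's inequality, with probability at least $1-1/q$ we have
\[
\langle WB\rangle\le q\,\EE\langle WB\rangle\le e^{J\cE(y^*)+o(J)}.
\]

\paragraph{Lower bound.}
Let $\cA$ be the event that $Y=y^*$ and $U<\ell qr$. We always have $\mu(Y=y^*)=2^{-q}$. Since $\ell\to\infty$, \eqref{eqU} gives $\EE\,\mu(U\ge\ell qr)\le qe^{-r^2/n}\le qe^{-q^6}$ for large $q$. Apply Markov's inequality to this bound and to~\eqref{eqW}. With probability $1-o(1)$,
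\[
\mu(\cA)\ge2^{-q-1}\qquad\text{and}\qquad\langle W^{-1}\one_\cA\rangle\le e^{-J\cE(y^*)+o(J)} .
\]
Now~\eqref{eqBlower} and the Cauchy--Schwarz inequality yield
\[
\langle WB\rangle\ge e^{-o(J)}\langle W\one_\cA\rangle\ge e^{-o(J)}\,\frac{\mu(\cA)^2}{\langle W^{-1}\one_\cA\rangle}\ge e^{J\cE(y^*)-o(J)} .
\]
This proves Theorem~\ref{thmReduction}.\qed

\subsection{Proof of Lemma~\ref{lemGadget}}\label{secGadget}

By symmetry it suffices to treat the $+$ phase. Let $D=\Delta n-r$ be the sum of the degrees. The function
\[
\psi(x)=\frac{(1+t)x}{1+tx^2}
\]
is a bijection of $[0,1]$ with $0<\psi'\le2$, and $\psi(m)=\eta_c$ by the addition formula for $\tanh$. For $\sigma$ in the $+$ phase, define $x(\sigma)\in[0,1]$ by $\psi(x(\sigma))=S(\sigma)/D$. It takes at most $D+1$ values.

\paragraph{The first moment.}
Fix such a $\sigma$, and write $x=x(\sigma)$ and $\rho=\psi(x)$. We claim that
\begin{equation}\label{eqFirstMoment}
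\EE\,w_G(\sigma)\le O(n)\prod_v a_x(\sigma_v)^{\deg v}.
\end{equation}
By Theorem~\ref{thmSimple}, it is enough to prove this in the configuration model. Give each half-edge the spin of its vertex, list the half-edges in uniformly random order, and pair consecutive ones. The resulting sequence of spins $\xi_1,\dots,\xi_D$ has the law of $D$ independent spins of mean $\rho$, conditioned to have sum $\rho D$. That condition has probability at least $1/(D+1)$ by Lemma~\ref{lemBinomial}. So the expected weight is at most
\[
(D+1)\sum_{\xi:\,\sum_i\xi_i=\rho D}\ \prod_{i=1}^D\frac{1+\rho\xi_i}2\ \prod_{i=1}^{D/2}(1+t\xi_{2i-1}\xi_{2i}).
\]
The choice of $x$ gives
\[
1+\rho\xi_i=(1+x\xi_i)\,\frac{a_x(\xi_i)}{\sqrt{1+tx^2}} .
\]
For every $\xi$ in the sum, the product of these fractions is $(1+tx^2)^{-D/2}\prod_va_x(\sigma_v)^{\deg v}$. Take this factor outside and extend the sum to all $\xi\in\{\pm1\}^D$. What remains is the mean of $\prod_i(1+t\xi_{2i-1}\xi_{2i})$ for independent spins of mean $x$, which is $(1+tx^2)^{D/2}$. This proves~\eqref{eqFirstMoment}.

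\paragraph{The maximum is at $x=m$.}
The numbers $P_\pm=(1\pm tx)^{\Delta-1}$ satisfy $P_+-P_-=(P_++P_-)f(x)$. So $(1+tx)^\Delta+(1-tx)^\Delta$ equals $(P_++P_-)(1+txf(x))$ and has derivative $\Delta t(P_++P_-)f(x)$. Therefore
\[
(\log z_\Delta)'(x)=\frac{\Delta t f(x)}{1+txf(x)}-\frac{\Delta tx}{1+tx^2}=\frac{\Delta t\,(f(x)-x)}{(1+txf(x))(1+tx^2)} .
\]
By Lemma~\ref{lemTree}\ref{itmStable}, $m$ is the unique maximizer of $\log z_\Delta$ on $[0,1]$, and the second derivative there is negative. By compactness there is $c_0>0$ with
\begin{equation}\label{eqQuadratic}
z_\Delta(x)\le z_\Delta(m)\,e^{-4c_0(x-m)^2}\qquad\text{for all }x\in[0,1].
\end{equation}

\paragraph{Conclusion.}
Fix $x$ and $\tau$, and put $\delta=|x-m|$. Divide~\eqref{eqFirstMoment} by the lower bound on $Z_G$ from Proposition~\ref{propBethe}, which is the same for every gadget. Summing the resulting bound over all choices of the non-terminal spins gives
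\[
\EE\,\mu_G\big(Y=1,\ x(\sigma)=x,\ \sigma_R=\tau\big)\le O(n)\Big(\frac{z_\Delta(x)}{z_\Delta(m)}\Big)^{n-r}\prod_{v\in R}\frac{a_x(\tau_v)^{\Delta-1}}{z_{\Delta-1}(m)} .
\]
At $x=m$ the last product is $Q^+(\tau)$, because $f(m)=m$. In general it is at most $e^{O(r\delta)}Q^+(\tau)$, because $\log a_x(\pm1)$ is Lipschitz in $x$. We also have $n-r\ge n/2$, and $O(r\delta)\le c_0n\delta^2+O(r^2/n)$ by the AM--GM inequality. So by~\eqref{eqQuadratic},
\begin{equation}\label{eqJoint}
\EE\,\mu_G\big(Y=1,\ x(\sigma)=x,\ \sigma_R=\tau\big)\le O(n)\,e^{O(r^2/n)-c_0n\delta^2}\,Q^+(\tau).
\end{equation}
As $r^2/n\ge n^{1/3}$, polynomial factors in $n$ can be absorbed into $e^{O(r^2/n)}$. Summing~\eqref{eqJoint} over the $O(n)$ values of $x$ proves~\ref{itmTerminals}.

For~\ref{itmTail}, note that $M(\sigma)=nS(\sigma)/D+O(r)=n\psi(x(\sigma))+O(r)$. Thus $|M(\sigma)-\eta_cn|\le2n\delta+O(r)$ when $x(\sigma)=x$. If the left side is at least $u$, then $n\delta^2\ge u^2/(8n)-O(r^2/n)$. Summing~\eqref{eqJoint} over such $x$ and over all $\tau$ proves~\ref{itmTail}.\qed

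\section{Extremal bounds}\label{secExtremal}

\begin{proof}[Proof of Theorem~\ref{thmExtremal} and Proposition~\ref{propBethe}]
Let $h\ge0$, and write $L=L_h$, $\gamma=g(L)$, $x=\tanh L$ and $\eta^+=\eta^+(h)$. Then $L,\gamma\ge0$ and $h+\Delta\gamma=L+\gamma=\artanh\eta^+$. For spins $\xi,\xi'$, multiplying out shows that
\[
1+t\xi\xi'=a_x(\xi)a_x(\xi')+\frac{t}{1+tx^2}\,(x-\xi)(x-\xi').
\]
Apply this to every edge, and let $E'$ be the set of edges that take the second term. We get
\begin{equation}\label{eqExpansion}
w_G(\sigma)e^{hM(\sigma)}=\sum_{E'\subseteq E(G)}\Big(\frac t{1+tx^2}\Big)^{|E'|}\prod_vT_{v,E'}(\sigma_v).
\end{equation}
Here, if $v$ has degree $d$ in $G$ and degree $j$ in $E'$, the function $T=T_{v,E'}$ is
\[
T(\xi)=e^{h\xi}\,a_x(\xi)^{d-j}\,(x-\xi)^j .
\]
Note that $T(-1)>0$. Since $a_x(1)/a_x(-1)=e^{2\gamma}$, $(1-x)/(1+x)=e^{-2L}$ and $d\le\Delta$,
\begin{equation}\label{eqRatio}
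\frac{|T(1)|}{T(-1)}=e^{2(h+(d-j)\gamma-jL)}\le e^{2(1-j)(L+\gamma)}=\Big(\frac{1+\eta^+}{1-\eta^+}\Big)^{1-j}.
\end{equation}
It follows that
\begin{equation}\label{eqSigns}
\sum_{\xi=\pm1}T(\xi)\ge0\qquad\text{and}\qquad\sum_{\xi=\pm1}(\eta^+-\xi)\,T(\xi)\ge0 .
\end{equation}
For the first inequality, both terms are positive if $j=0$, and the ratio in~\eqref{eqRatio} is at most $1$ if $j\ge1$. For the second, the ratio is at most $(1+\eta^+)/(1-\eta^+)$ for every $j$.

Multiply~\eqref{eqExpansion} by $\eta^+-\sigma_u$ and sum over $\sigma$. For each $E'$ the sum factors over the vertices, and each factor is non-negative by~\eqref{eqSigns}. Hence $\langle\eta^+-\sigma_u\rangle_{G,h}\ge0$, which is Theorem~\ref{thmExtremal}.

Now take $h=0$, so that $x=m$, and sum~\eqref{eqExpansion} itself over $\sigma$. Again each $E'$ contributes a non-negative amount, and $E'=\emptyset$ contributes $\prod_vz_{\deg v}(m)$. This is Proposition~\ref{propBethe}.
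\end{proof}

\section{Algorithms}\label{secAlgorithms}

Assume the hypotheses of Theorem~\ref{thmSub} or of Theorem~\ref{thmSuper}\ref{itmAlg}. Let $G\in\cG_\Delta$ have $n$ vertices, and let $k$ be as in~\eqref{eqk}. If $|\eta|=1$ there is only one configuration, and graphs of bounded order can be handled by enumeration. So we take $|\eta|<1$ and $n$ large. Fix an integer $h_{\max}$ with $\tanh(h_{\max}-\beta\Delta/2)>|\eta|$.

\subsection{A good external field}

\begin{lemma}\label{lemField}
There is $h\in[0,h_{\max}]$ such that, under $\mu_{G,h}$, the magnetization has mean $k$ and variance $O(n)$.
\end{lemma}
\begin{proof}
Given all other spins, a vertex whose neighbors have spin sum $j$ has mean spin $\tanh(h+\beta j/2)$. So $\langle M\rangle_{G,h}\ge k$ at $h=h_{\max}$, while $\langle M\rangle_{G,0}=0$. By continuity some $h\in[0,h_{\max}]$ gives mean $k$.

The variance of $M$ is the derivative of its mean with respect to the field. Thus for every $h'>0$, Theorems~\ref{thmGHS} and~\ref{thmExtremal} give
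\[
\var_{G,h'}(M)\le\frac{\langle M\rangle_{G,h'}}{h'}\le n\,\frac{\eta^+(h')}{h'} .
\]
If $\beta<\beta_c$, the right side is $O(n)$ uniformly in $h'$ by Lemma~\ref{lemTree}\ref{itmLinear}, and the bound extends to $h'=0$ by continuity. If instead $|\eta|>\eta_c$, then Theorem~\ref{thmExtremal} gives $\eta^+(h)\ge k/n\ge(|\eta|+\eta_c)/2$. By Lemma~\ref{lemTree}\ref{itmCont} this forces $h=\Omega(1)$, so the right side is $O(n)$ at $h'=h$.
\end{proof}

\begin{lemma}\label{lemHit}
The field $h$ of Lemma~\ref{lemField} satisfies $\mu_{G,h}(M=k)=\Omega(1/n)$.
\end{lemma}
\begin{proof}
Fix an independent set $I$ of size at least $n/(\Delta+1)$, and reveal the spins outside $I$. The spins in $I$ are now independent. Group the vertices of $I$ by the spin sum of their neighbors, and let $I'$ be a largest group, with ties broken by a fixed rule. There are at most $2\Delta+1$ groups, so $s:=|I'|=\Omega(n)$. Reveal the spins of $I\setminus I'$ as well, and let $\cF$ denote all the revealed information. Given $\cF$, the number $X$ of $+$ spins in $I'$ has law $\Bin(s,p)$. Here $p$ is bounded away from $0$ and $1$, because $0\le h\le h_{\max}$. Also, $M-2X$ is determined by $\cF$.

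The conditional mean $\langle M\mid\cF\rangle$ has mean $k$, and its variance is at most $\var(M)=O(n)$. By Chebyshev's inequality, it lies within $O(\sqrt n)$ of $k$ with probability at least $1/2$. On that event, $M=k$ is equivalent to $X=i$, where
\[
i=sp+\tfrac12\big(k-\langle M\mid\cF\rangle\big)=sp+O(\sqrt n).
\]
This $i$ is an integer since $M\equiv n\equiv k\pmod2$, and it lies in $[0,s]$ for large $n$. Lemma~\ref{lemBinomial} shows that $X=i$ has conditional probability $\Omega(1/n)$.
\end{proof}

\subsection{Sampling and counting}

Let $\Lambda=\{0,\frac1n,\frac2n,\dots,h_{\max}\}$. Both algorithms repeat the following step.

\medskip
\noindent\textbf{Trial.} Choose $h\in\Lambda$ uniformly, draw $\sigma$ from $\mu_{G,h}$, and declare success if $M(\sigma)=k$.

\begin{proof}[Proof of Theorems~\ref{thmSub} and~\ref{thmSuper}\ref{itmAlg}]
Changing the field by at most $1/n$ changes each probability by a factor of at most $e^2$. So by Lemma~\ref{lemHit}, some $h\in\Lambda$ has $\mu_{G,h}(M=k)=\Omega(1/n)$. A trial therefore succeeds with probability
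\begin{equation}\label{eqSuccess}
P=\Zfixed_G(k)\cdot\frac1{|\Lambda|}\sum_{h\in\Lambda}\frac{e^{hk}}{Z_G(h)}=\Omega(n^{-2}).
\end{equation}
Given success, $\sigma$ has law exactly $\nu_{G,k}$, whichever field was chosen.

To sample, run $T=O(n^2\log(2/\eps))$ trials, enough that all fail with probability at most $\eps/2$. Output the first successful configuration, or any configuration of magnetization $k$ if there is none. Implement each trial by Theorem~\ref{thmJS} with total variation error $\eps/(3T)$. The output is then within distance less than $\eps$ of $\nu_{G,k}$, and the running time is polynomial in $n$ and $\log(1/\eps)$.

To count, run $T=O(n^2/\eps^2)$ trials, each with total variation error $1/(100T)$. By Chebyshev's inequality, the fraction of successes is within a factor $1\pm\eps/3$ of $P$ with probability at least $9/10$. Using Theorem~\ref{thmJS} and medians, estimate all $O(n)$ values $Z_G(h)$, $h\in\Lambda$, within a factor $1\pm\eps/3$, with total failure probability at most $1/10$. Solving~\eqref{eqSuccess} for $\Zfixed_G(k)$ gives an estimate within a factor $1\pm\eps$ with probability at least $4/5$.
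\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Bax82} R.~J. Baxter. \emph{Exactly Solved Models in Statistical Mechanics}. Academic Press, 1982.

\bibitem{BBC22} F.~Bencs, M.~Borb\'enyi, and P.~Csikv\'ari. Random cluster model on regular graphs. arXiv:2205.06565, 2022.

\bibitem{Bol80} B.~Bollob\'as. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European J. Combin.} 1 (1980), 311--316.

\bibitem{CDKP} C.~Carlson, E.~Davies, A.~Kolla, and W.~Perkins. Computational thresholds for the fixed-magnetization Ising model. In \emph{STOC 2022}. arXiv:2111.03033.

\bibitem{CC06} M.~Chertkov and V.~Y. Chernyak. Loop series for discrete statistical models on graphs. \emph{J. Stat. Mech.} (2006), P06009.

\bibitem{DP23} E.~Davies and W.~Perkins. Approximately counting independent sets of a given size in bounded-degree graphs. \emph{SIAM J. Comput.} 52 (2023).

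\bibitem{DM10} A.~Dembo and A.~Montanari. Ising models on locally tree-like graphs. \emph{Ann. Appl. Probab.} 20 (2010), 565--592.

\bibitem{DT77} R.~L. Dobrushin and B.~Tirozzi. The central limit theorem and the problem of equivalence of ensembles. \emph{Comm. Math. Phys.} 54 (1977), 173--192.

\bibitem{DFJ02} M.~Dyer, A.~Frieze, and M.~Jerrum. On counting independent sets in sparse graphs. \emph{SIAM J. Comput.} 31 (2002), 1527--1541.

\bibitem{GS26} A.~Galanis and D.~\v{S}tefankovi\v{c}. Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416, 2026.

\bibitem{GSVY16} A.~Galanis, D.~\v{S}tefankovi\v{c}, E.~Vigoda, and L.~Yang. Ferromagnetic Potts model: refined \#BIS-hardness and related results. \emph{SIAM J. Comput.} 45 (2016), 2004--2065.

\bibitem{GJS76} M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret. Comput. Sci.} 1 (1976), 237--267.

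\bibitem{GM07} A.~Gerschenfeld and A.~Montanari. Reconstruction for models on random graphs. In \emph{FOCS 2007}.

\bibitem{GHS70} R.~B. Griffiths, C.~A. Hurst, and S.~Sherman. Concavity of magnetization of an Ising ferromagnet in a positive external field. \emph{J. Math. Phys.} 11 (1970), 790--795.

\bibitem{Jan09} S.~Janson. The probability that a random multigraph is simple. \emph{Combin. Probab. Comput.} 18 (2009), 205--225.

\bibitem{JS93} M.~Jerrum and A.~Sinclair. Polynomial-time approximation algorithms for the Ising model. \emph{SIAM J. Comput.} 22 (1993), 1087--1116.

\bibitem{Ko82} K.-I. Ko. Some observations on the probabilistic algorithms and NP-hard problems. \emph{Inform. Process. Lett.} 14 (1982), 39--43.

\bibitem{Kri75} S.~Krinsky. The Bethe approximation as an upper bound on the magnetization of an Ising ferromagnet, 1975; cited here through~\cite{CDKP}.

\bibitem{KPPY24} A.~Kuchukova, M.~Pappik, W.~Perkins, and C.~Yap. Fast and slow mixing of the Kawasaki dynamics on bounded-degree graphs. arXiv:2405.06209, 2024.

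\bibitem{LY52} T.~D. Lee and C.~N. Yang. Statistical theory of equations of state and phase transitions II. \emph{Phys. Rev.} 87 (1952), 410--419.

\bibitem{MS19} M.~Michelen and J.~Sahasrabudhe. Central limit theorems and the geometry of polynomials. arXiv:1908.09020, 2019.

\bibitem{NPWW26} I.~Narang, W.~Perkins, Y.~Wang, and T.~L.~H. Wee. Computational thresholds for balanced and fixed-slice independent sets in bipartite graphs. arXiv:2608.02503, 2026.

\bibitem{PR20} H.~Peters and G.~Regts. Location of zeros for the partition function of the Ising model on bounded degree graphs. \emph{J. Lond. Math. Soc.} 101 (2020), 765--785.

\bibitem{RW99} D.~Randall and D.~Wilson. Sampling spin configurations of an Ising system. In \emph{SODA 1999}, 959--960.

\bibitem{Ruo12} N.~Ruozzi. The Bethe partition function of log-supermodular graphical models. In \emph{NIPS 2012}.

\bibitem{Sly10} A.~Sly. Computational transition at the uniqueness threshold. In \emph{FOCS 2010}, 287--296.

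\bibitem{SWW07} E.~B. Sudderth, M.~J. Wainwright, and A.~S. Willsky. Loop series and Bethe variational bounds in attractive graphical models. In \emph{NIPS 2007}, 1425--1432.

\end{thebibliography}

\end{document}
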